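\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\gl}{\lambda}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\ad}{\operatorname{ad}}
\newtheorem{theorem}{Theorem}

\begin{document}

\begin{center}
{\Large\bf Kauffman and Homfly satellite invariants\\[1mm] under change of framing}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Morton and Ryder's mod $2$ relation between Kauffman and Homfly satellite invariants. Rudolph's congruence gives the relation up to terms with fewer strings, and a change of framing shows that these terms contribute nothing.
\end{abstract}

\section{Introduction}

Rudolph \cite{Rudolph} found that the Kauffman polynomial of a link can be recovered mod $2$ from the Homfly polynomial, by doubling the components with opposite orientations. Morton \cite{Morton} conjectured a version of this for the satellite invariants indexed by arbitrary partitions, and Morton and Ryder \cite{MortonRyder} proved it. This paper gives a more direct route from Rudolph's result to theirs.

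The argument needs two pieces of information about the decorations: their leading terms, and the monomials by which they are multiplied when the framing changes. It also shows why the Kauffman decoration $y_\gl$ is matched with the Homfly decoration $Q_{\gl,\gl}$. Both are built from the same combination of braids, taken once in $y_\gl$ and twice in $Q_{\gl,\gl}$, and the cross terms in the second case cancel in pairs.

\subsection{Satellite invariants and skeins of the annulus}

Our conventions are those of \cite{MortonRyder}. With the usual notation for switching and smoothing a crossing, the framed Homfly and Kauffman polynomials $P$ and $D$ satisfy
\begin{align*}
P(L_+)-P(L_-)&=(s-s^{-1})P(L_0),\\
D(L_+)-D(L_-)&=(s-s^{-1})\bigl(D(L_0)-D(L_\infty)\bigr).
\end{align*}
Each is multiplied by $v^{-1}$ when a positive curl is added, and each is $1$ on the empty link.

The invariants we compare lie in the ring $\Lambda$ obtained from $\mathbf{Z}_2[v^{\pm1},s^{\pm1}]$ by inverting $s^r-s^{-r}$ for all $r>0$. It is enough to compare them in its field of fractions $\FF=\mathbf{Z}_2(v,s)$, so we take all coefficients in $\FF$.

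The Kauffman and Homfly \emph{skeins of the annulus} $S^1\times I$ are spanned by unoriented and oriented diagrams respectively, subject to these relations. A component of a framed link is \emph{decorated} by a diagram when its framing annulus is replaced by the annulus carrying that diagram. For a framed link $L$ with $k$ components this gives multilinear functions $D(L;Z_1,\ldots,Z_k)$ and $P(L;Z_1,\ldots,Z_k)$ on the two skeins, the \emph{satellite invariants} of $L$.

A \emph{radial arc} is an arc $\{z\}\times I$ in the annulus.

\subsection{The Kauffman skein}

Let $K_n$ be the Birman--Murakami--Wenzl algebra of unoriented $n$-string tangles. Its quotient by the ideal $I_n$ generated by the cup-cap tangles is the Hecke algebra $H_n$. Beliakova and Blanchet \cite[Theorem 3.1]{BB} construct the unique multiplicative section $s_n:H_n\to K_n$ whose image annihilates $I_n$. For a partition $\gl$ of $n$ let $e_\gl$ be a minimal idempotent of $H_n$ of shape $\gl$. The decoration $y_\gl$ is the closure of $s_n(e_\gl)$ in the annulus.

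The construction in \cite{BB} is over $\mathbf{Q}(v,s)$, but it divides only by elements $s^r-s^{-r}$ and by quantum dimensions. By Wenzl's formula, also proved there, a quantum dimension is a product of factors of the form $\varepsilon+(v^{-1}s^d-vs^{-d})/(s^h-s^{-h})$ with $\varepsilon\in\{0,1\}$ and $h>0$. None of these vanishes mod $2$, so the construction holds over $\FF$.

\subsection{The Homfly skein}

The Homfly skein $\CC$ of the annulus is a commutative algebra, in which diagrams are multiplied by drawing them in concentric annuli. Write $Z^*$ for the result of reversing every string in $Z$. This is an algebra involution of $\CC$.

We use the basis $\{Q_{\gl,\mu}\}$ of Hadji and Morton \cite{HM}, indexed by pairs of partitions, for which $Q_{\gl,\mu}^*=Q_{\mu,\gl}$. When $\mu$ is empty the basis element is the closure $Q_\gl$ of $e_\gl$, by \cite{Lukac}. Put $R_\gl=Q_{\gl,\gl}$, so that $R_\gl^*=R_\gl$. In particular the \emph{adjoint decoration} $R_1=Q_1Q_1^*-1$ is the difference between the reverse parallel of the core curve and the empty diagram.

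\subsection{Rudolph's relation and its extension}

For $a\in\FF$ write $\overline{a}=a^2$. The map $a\mapsto\overline{a}$ is a ring homomorphism, and is the same as the substitution $v\mapsto v^2$, $s\mapsto s^2$. Rudolph's result \cite{Rudolph} is that
\begin{equation}\label{rudolph}
P(L;R_1,\ldots,R_1)=\overline{D(L)}
\end{equation}
for every framed link $L$. As in \cite{MortonRyder}, we take this as the starting point for the following theorem.

\begin{theorem}[Morton and Ryder]\label{Main}
Let $L$ be a framed link with $k$ components, and let $\gl(1),\ldots,\gl(k)$ be any partitions. Then
\[
P(L;R_{\gl(1)},\ldots,R_{\gl(k)})=\overline{D(L;y_{\gl(1)},\ldots,y_{\gl(k)})}.
\]
\end{theorem}

\subsection{The strategy for a proof of Theorem \ref{Main}}

Morton and Ryder build up each partition one cell at a time. They compare the meridian eigenvalues in the two skeins, and prove that the Kauffman eigenvalues stay distinct mod $2$. They then compare the two branching rules, and isolate one summand by a polynomial in the meridian map.

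None of these steps is needed here, and there is no induction. We expand $y_\gl$ in diagrams and apply (\ref{rudolph}) to each term. The Homfly decoration which results is $R_\gl$ together with two errors. One has the form $W+W^*$, and contributes $0$ mod $2$. The other has fewer strings, and we never calculate it. Adding a curl multiplies both sides of Theorem \ref{Main} by the same monomial, but multiplies each term of this error by a monomial with a different power of $v$. This forces the total contribution of the error to be $0$.

The results quoted in Sections \ref{leading} and \ref{framing} are basic properties of the two families of decorations. They all come from before \cite{MortonRyder}, and all hold in characteristic $0$.

\section{Leading terms}\label{leading}

\subsection{Kauffman leading terms}

The definition of $y_\gl$ has the following immediate consequence.

\begin{theorem}\label{Klead}
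Let $|\gl|=n\ge1$. In the Kauffman skein we can write
\[
y_\gl=\sum_i a_iB_i+\sum_j b_jX_j ,
\]
where each $B_i$ is a closed $n$-braid, each diagram $X_j$ meets some radial arc in fewer than $n$ points, and $\sum_i a_iB_i=Q_\gl$ in the Homfly skein.
\end{theorem}

\begin{proof}
Write $e_\gl=\sum a_i\beta_i$ with braids $\beta_i$. In $K_n$ the elements $s_n(e_\gl)$ and $\sum a_i\beta_i$ have the same image in $H_n$, so they differ by an element of $I_n$. This ideal is spanned by products of generators which include a cup-cap. The closure of such a product meets a radial arc, drawn between the cup and the cap, in $n-2$ points.
\end{proof}

\subsection{Homfly leading terms}

Let $\CC_{n,n}\subset\CC$ be the span of the diagrams which meet some radial arc in at most $2n$ points, half of them in each direction.

\begin{theorem}[Hadji and Morton]\label{Hlead}
The subspace $\CC_{n,n}$ is spanned by the elements $Q_{\alpha,\beta}$ with $|\alpha|=|\beta|\le n$. If $|\gl|=|\mu|=n\ge1$ then
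\[
Q_{\gl,\mu}\equiv Q_\gl Q_\mu^* \pmod{\CC_{n-1,n-1}}.
\]
\end{theorem}

These statements come from \cite{MH,HM}; see also \cite[Section 2]{Morton}. They need no denominators other than $s^r-s^{-r}$, and so hold over $\FF$.

Call a string \emph{forward} if it runs round the annulus in the direction of the closed braids in $Q_\gl$, and \emph{backward} if it runs the other way. Modulo $\CC_{n-1,n-1}$ the two kinds of string can be pulled apart.

\begin{theorem}\label{separate}
Let $Z$ be a diagram transverse to all radial arcs. Suppose that its forward strings form a closed $n$-braid $B$ and its backward strings form $C^*$, where $C$ is a closed $n$-braid. Then $Z\equiv BC^*\pmod{\CC_{n-1,n-1}}$.
\end{theorem}

\begin{proof}
Switch, one at a time, the crossings where a backward string passes over a forward string. Each switch changes the diagram by a multiple of the smoothing at that crossing. As the two strings run in opposite directions, the smoothing consists of two turn-backs, and the radial arc through the crossing passes between them. This arc meets the smoothed diagram $n-1$ times in each direction, so the change lies in $\CC_{n-1,n-1}$. At the end $B$ lies entirely above $C^*$, and the two can be slid into concentric annuli.
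\end{proof}

\section{Framing maps}\label{framing}

In either skein let $\tau$ be the linear map which puts a positive curl into the annulus. Adding a positive curl to a component of $L$ has the same effect on a satellite invariant as applying $\tau$ to the decoration on that component. Write
\[
\theta_\gl=v^{-|\gl|}s^{2\sum_{x\in\gl}c(x)},
\]
where $c(x)=j-i$ for the cell $x$ in row $i$ and column $j$ of $\gl$.

\subsection{Kauffman framing maps}

The Kauffman eigenvalues are given in \cite[Proposition 6.1]{BB}.

\begin{theorem}[Beliakova and Blanchet]\label{Kframe}
$\tau(y_\gl)=\theta_\gl\, y_\gl$.
\end{theorem}

\subsection{Homfly framing maps}

Aiston and Morton \cite{AM} show that $\tau(Q_\gl)=\theta_\gl Q_\gl$. We need the corresponding formula for $Q_{\gl,\mu}$ when $|\gl|=|\mu|=n$.

\begin{theorem}[Hadji and Morton]\label{Hframe}
$\tau(Q_{\gl,\mu})=\theta_\gl\theta_\mu\, Q_{\gl,\mu}$.
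\end{theorem}

That $Q_{\gl,\mu}$ is an eigenvector of $\tau$ is part of the description of the basis in \cite{HM}; see also \cite[Section 4]{ChenZhu}. The eigenvalue can be read from the leading term, as in \cite{Morton}, since $\tau$ preserves $\CC_{n-1,n-1}$ and Theorem \ref{separate} gives $\tau(Q_\gl Q_\mu^*)\equiv\tau(Q_\gl)\tau(Q_\mu)^*$ modulo this subspace.

\section{Adjoint decorations}

For an unoriented diagram $X$ in the annulus let $\ad(X)\in\CC$ be the result of decorating every component of $X$ by $R_1$. Mod $2$ this is the sum of the reverse parallels of all the sublinks of $X$. We have $\ad(X)^*=\ad(X)$, because $R_1^*=R_1$. If $X$ meets a radial arc in $m$ points then $\ad(X)\in\CC_{m,m}$.

For each non-empty partition $\gl$ fix an expansion of $y_\gl$ as in Theorem \ref{Klead}, and put
\[
A_\gl=\sum_i\overline{a_i}\,\ad(B_i)+\sum_j\overline{b_j}\,\ad(X_j).
\]

\begin{theorem}\label{double}
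If $|\gl|=n\ge1$ then
\[
A_\gl=R_\gl+E_\gl+(W_\gl+W_\gl^*)
\]
for some $W_\gl\in\CC$ and some $E_\gl\in\CC_{n-1,n-1}$ with $E_\gl^*=E_\gl$.
\end{theorem}

\begin{proof}
Work modulo $\CC_{n-1,n-1}$. Each $\ad(X_j)$ is then $0$, and so is the reverse parallel of any proper sublink of $B_i$. The reverse parallel of $B_i$ itself is congruent to $B_iB_i^*$, by Theorem \ref{separate}. Hence
\[
A_\gl\equiv\sum_i a_i^2B_iB_i^*.
\]
On the other hand Theorems \ref{Klead} and \ref{Hlead} give
\[
R_\gl\equiv Q_\gl Q_\gl^*=\sum_{i,j}a_ia_jB_iB_j^*=\sum_i a_i^2B_iB_i^*+(W_\gl+W_\gl^*),
\]
where $W_\gl=\sum_{i<j}a_ia_jB_iB_j^*$. As signs can be ignored, it follows that $E_\gl=A_\gl-R_\gl-(W_\gl+W_\gl^*)$ lies in $\CC_{n-1,n-1}$. Each of the three terms defining $E_\gl$ is fixed by $*$.
\end{proof}

\section{The proof of Theorem \ref{Main}}

A component with the empty partition is deleted on both sides, so we may assume that every $\gl(i)$ is non-empty.

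Expand each $y_{\gl(i)}$ in diagrams, as chosen above. This writes the Kauffman invariant as a linear combination of Kauffman polynomials of satellites of $L$. Square this combination term by term and apply Rudolph's relation (\ref{rudolph}) to each satellite. Decorating $L$ by diagrams $X$ and then decorating the result by $R_1$ is the same as decorating $L$ by the elements $\ad(X)$, so we obtain
\[
\overline{D(L;y_{\gl(1)},\ldots,y_{\gl(k)})}=P(L;A_{\gl(1)},\ldots,A_{\gl(k)}).
\]

Reversing every string of a link does not alter its Homfly polynomial. So if $Z_2,\ldots,Z_k$ are fixed by $*$ then
\[
P(L;W+W^*,Z_2,\ldots,Z_k)=2P(L;W,Z_2,\ldots,Z_k)=0,
\]
and similarly in any other position. Both $A_\gl$ and $R_\gl+E_\gl$ are fixed by $*$. By Theorem \ref{double} we can therefore replace the first by the second, one component at a time, to get
\begin{equation}\label{almost}
\overline{D(L;y_{\gl(1)},\ldots,y_{\gl(k)})}=P(L;R_{\gl(1)}+E_{\gl(1)},\ldots,R_{\gl(k)}+E_{\gl(k)}).
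\end{equation}

Write
\[
\Delta(L)=\overline{D(L;y_{\gl(1)},\ldots,y_{\gl(k)})}-P(L;R_{\gl(1)},\ldots,R_{\gl(k)}).
\]
Expand the elements $E_{\gl(i)}$ in (\ref{almost}) by Theorem \ref{Hlead}. This gives a finite sum
\begin{equation}\label{error}
\Delta(L)=\sum_j d_jP_j(L),
\end{equation}
in which each $P_j(L)$ has the form $P(L;Q_{\alpha(1),\beta(1)},\ldots,Q_{\alpha(k),\beta(k)})$ with $|\alpha(i)|=|\beta(i)|\le|\gl(i)|$ for all $i$, and with strict inequality for at least one $i$. Neither these decorations nor the coefficients $d_j\in\FF$ depend on $L$.

Now apply (\ref{error}) to the link given by adding $r$ positive curls to every component of $L$. By Theorems \ref{Kframe} and \ref{Hframe} the curls multiply both terms of $\Delta(L)$ by $\prod_i\theta_{\gl(i)}^{2r}$, and they multiply $P_j(L)$ by $\prod_i(\theta_{\alpha(i)}\theta_{\beta(i)})^r$. Dividing by the first of these factors, we find that
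\[
\Delta(L)=\sum_j t_j^{\,r}\,d_jP_j(L)\quad\text{for every }r\ge0,
\qquad\text{where}\quad
t_j=\prod_{i=1}^k\frac{\theta_{\alpha(i)}\theta_{\beta(i)}}{\theta_{\gl(i)}^2}.
\]
Each $t_j$ is a monomial in $v$ and $s$, and its exponent of $v$ is
\[
\sum_i\bigl(2|\gl(i)|-|\alpha(i)|-|\beta(i)|\bigr)>0.
\]
The finitely many elements $d_jP_j(L)$ do not depend on $r$. Letting $r$ increase, we see that $\Delta(L)$, as a rational function of $v$ over $\mathbf{Z}_2(s)$, vanishes to arbitrarily high order at $v=0$. Hence $\Delta(L)=0$, which is Theorem \ref{Main}.\qed

\section*{Acknowledgments}

Two ideas are retained from Morton and Ryder's proof \cite{MortonRyder}: applying Rudolph's relation to a combination of satellites with squared coefficients, and cancelling terms in pairs by reversal of orientation. The practice of working modulo $\CC_{n-1,n-1}$ comes from \cite{MH,Morton}. The calculation in Theorem \ref{double} is a case of the standard fact that in characteristic $2$ the map $x\mapsto x\otimes x$ is additive modulo symmetrised tensors. The use of many full twists to suppress terms with fewer strings is familiar from the Jones--Wenzl projectors, notably in the work of Rozansky \cite{Rozansky}.

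\end{document}
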